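# The Limiting Set of Partition Function Zeros of the Square-Lattice Ising Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set on which the complex-temperature zeros of the square-lattice ±J spin glass accumulate when all bond configurations are superposed. Damgaard and Lacki sampled these zeros on small lattices and asked whether the limit is a fractal, as in hierarchical models. We prove that it contains the whole region $|\sinh2\beta|\ge1$, so it has dimension two and is not a Julia set. Our main result is that every point where the set borders the paramagnetic phase is a limit of interior points. This border is the same for periodic and helical lattices, and it has spikes at exactly known positions. We also show that the observed reality of the associated τ-polynomials fails on large lattices.

## 1 Introduction

In the ±J spin glass every bond carries a coupling $J=\pm1$. The partition function of a given sample is the polynomial
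$$Z(u)=\sum_\sigma u^{E(\sigma)},\qquad E=\tfrac12\sum_{\langle ij\rangle}(1-J_{ij}\sigma_i\sigma_j),\qquad u=e^{-2\beta}. \tag{1}$$
The quenched free energy is an average of $\ln Z$, so its finite-volume singularities are the zeros of all samples taken together. Damgaard and Lacki [1] plotted these zeros for helical lattices of fewer than twenty sites. They saw spikes along the edge of the distribution and suggested that the limiting set might be fractal, like the Julia sets of hierarchical models [2]. Their estimates of its dimension were inconclusive.

Later work on zeros of disordered systems includes numerical and cavity calculations [3], and rigorous results for mean-field and random-graph models [4]. For the square lattice with arbitrary signs, the best rigorous information we know of is the norm bound for the Kac–Ward operator [5]. It confines the zeros of the Kac–Ward determinants to an annulus, but does not say which part of the annulus is occupied.

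Zeros are known to fill areas in some anisotropic and non-square Ising models [6]. Dense zeros have also been proposed for the pure model on very long strips [7]. We exclude such strips below, in order to keep the geometry two-dimensional.

We use the variable
$$x=\tanh\beta=\frac{1-u}{1+u},\qquad x_c=\sqrt2-1 .$$
Our lattices are tori $\mathbb Z^2/\Gamma$ with $N$ sites, whose shortest non-contractible loop has length $\ell$. A sequence of tori is *two-dimensional* if $N\to\infty$ and $\ell/\ln N\to\infty$.

Fix one of three families: the square tori, the helical lattices of [1] (sites $\mathbb Z/N$, jumps $1$ and $h$), or all tori. The *limiting set* $\mathcal Z$ consists of all limits of zeros of samples along two-dimensional sequences in the family. It is closed. We compare it with the set $\Pi$, defined in section 2 as the closure of the Bloch spectra of all periodic bond configurations. The set $\Pi$ does not depend on the family.

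**Theorem.** *The following holds for each of the three families.*

*(i) $\Pi$ is the closure of its interior, and $\Pi\subset\mathcal Z$. Moreover, for every open set $U$ meeting $\Pi$ there is a two-dimensional sequence of samples with at least $c_UN$ zeros in $U$, where $c_U>0$.*

*(ii) $\Pi$ contains the region*
$$\mathcal O=\{|\sinh2\beta|\ge1\}=\{2|x|\ge|1-x^2|\}$$
*and the segments $\pm i[x_c,1/x_c]$. The set $\mathcal Z$ lies in the annulus $x_c\le|x|\le1/x_c$.*

*(iii) The components of $\mathbb C\setminus\mathcal Z$ and of $\mathbb C\setminus\Pi$ that contain $x=0$ are the same domain $\Omega$.*

*(iv) For some $\kappa>0$, the domain $\Omega$ contains every $x=|x|e^{i\varphi}$ with*
$$|x|<x_c\,\big(1+\kappa\sin^4\!\varphi\,|\cos\varphi|\big).$$

The region $\mathcal O$ is the union of the complex ferromagnetic and antiferromagnetic phases of the pure model. The Julia set of a rational map is either nowhere dense or the whole sphere, so by (ii) $\mathcal Z$ is not such a set. Part (ii) also determines $\mathcal Z$ on both axes. In particular, the physical temperatures in $\mathcal Z$ are exactly those at or below the Onsager temperature.

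The domain $\Omega$ is the complex paramagnetic phase common to all samples. By (i) and (iii), every neighbourhood of every point of $\partial\Omega$ contains a disc of $\mathcal Z$. Thus no isolated arcs or Cantor dust occur along this border. By (ii) and (iv), $\mathcal Z$ reaches the points $\pm ix_c$, where $u=e^{\mp i\pi/4}$, inside wedges of opening less than $\pi$.

The closest precedents for (i) concern one-dimensional sequences of signs. For the Feinberg–Zee hopping matrix, the closure of the periodic spectra contains a disc and is the closure of its interior [8]. Those proofs rest on polynomial symmetries special to that matrix. A related theorem holds off the real axis for zeros of power series with coefficients $0,\pm1$ [9].

Our proof uses the known principle that spectral winding produces a spectrum of positive area [10]. The difficulty is to create winding near *every* point of *every* periodic spectrum, using only couplings $\pm1$. We do this with Benoist's theorem on products of matrices [11]. Section 2 sets up the transfer matrices, section 3 proves the theorem, and section 4 treats the polynomial mappings of [1].

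## 2 Kac–Ward Polynomials and Spin Glasses

The high-temperature expansion reads
$$Z=2^N\Big(\frac{1+u}2\Big)^{2N}G(x),\qquad G=\sum_{\eta\in\Gamma/2\Gamma}g_\eta .$$
Here $g_\eta$ is the sum of $\prod_e xJ_e$ over the even subgraphs in the mod 2 homology class $\eta$. We study the zeros of $G$. The complement of an even subgraph is even, so $G(x)=\pm x^{2N}G(1/x)$. Hence $\mathcal Z$ is invariant under $x\to1/x$.

Define the shifts $(T_jf)(v)=J_{v,v+e_j}f(v+e_j)$. Let $\psi=(\psi_0,\dots,\psi_3)$ be the amplitudes arriving at a site while travelling east, north, west and south. With $\omega=e^{i\pi/4}$ and indices mod 4, put
$$(Q\psi)_d=\psi_d+\omega\psi_{d-1}+\bar\omega\psi_{d+1},\qquad D=\mathrm{diag}(T_1^{-1},T_2^{-1},T_1,T_2).$$
Suppose $J$ is $\Gamma$-periodic and $\theta$ is a unitary character of $\Gamma$. The Kac–Ward polynomial is
$$P(x;\theta)=\det(1-xDQ),$$
taken on the space of $\psi$ with $\psi(v+g)=\theta(g)\psi(v)$ for $g\in\Gamma$. For the four real characters, the Kac–Ward formula on the torus [12, Theorem 2.1 and §3.1] states that
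$$P(x;\theta)=G_\theta(x)^2,\qquad G_\theta=g_0-\sum_{\eta\ne0}\theta(\eta)g_\eta,\qquad G=\tfrac12\Big(\sum_{\theta\neq1}G_\theta-G_1\Big). \tag{2}$$

The *Bloch spectrum* $\Sigma(J)$ is the set of zeros of $P(\cdot\,;\theta)$ as $\theta$ runs over all unitary characters. We define
$$\Pi=\overline{\bigcup_{J\ \text{periodic}}\Sigma(J)} .$$
The operator $D$ is unitary, and $Q$ is Hermitian with eigenvalues $1\pm\sqrt2$. Therefore $\Pi$ lies in the annulus $x_c\le|x|\le1/x_c$. This is the bound of [5].

We shall describe $\Sigma(J)$ by transfer matrices. They are Kaufman's [13], but we derive them here to fix the signs. Write $\psi'=Q\psi$. This relation is equivalent to the following four equalities, which also define the corner variables $l^\pm,r^\pm$ of a site:
$$\begin{aligned}
l^-&=\omega\psi_1+\bar\omega\psi_3'=\psi_2'-i\psi_0, &\quad r^-&=\bar\omega\psi_1+\omega\psi_3'=\psi_0'+i\psi_2,\\
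l^+&=\omega\psi_1'+\bar\omega\psi_3=\psi_2'+i\psi_0, & r^+&=\bar\omega\psi_1'+\omega\psi_3=\psi_0'-i\psi_2 .
\end{aligned}$$
Let $x\ne0,\pm1$, and set
$$c=\frac{1+x^2}{1-x^2},\quad s=\frac{2x}{1-x^2}=\sinh2\beta,\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Y=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.$$
The equation $\psi=xD\psi'$ says that an amplitude is multiplied by $xJ$ when it crosses a bond.

On a horizontal bond from $v$ to $v'$ this gives
$$(r^\pm(v),l^\pm(v'))^T=(1\pm xJY)\,(\psi_0'(v),\psi_2'(v'))^T.$$
So the lower pair of corner variables is mapped to the upper pair by
$$H=c+JsY. \tag{3}$$

On a vertical bond from $v$ to $v'$, the map from $(l^+,r^+)(v)$ to $(l^-,r^-)(v')$ has eigenvalue $xJ$ on $(\omega,\bar\omega)$ and eigenvalue $J/x$ on $(\bar\omega,\omega)$. It is therefore
$$V=J(c+Y)/s. \tag{4}$$
The corner variables determine the amplitudes on each bond, so (3) and (4) are equivalent to $\psi=xDQ\psi$.

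Now fix a horizontal period $L$, and let the variables be multiplied by $w$, with $|w|=1$, under translation by $L$. A row of bonds acts on the $2L$ variables $l_1,r_1,\dots,l_L,r_L$. It first applies the blocks (3) to the pairs $(r_j,l_{j+1})$, and then the blocks (4) to the pairs $(l_j,r_j)$.

A *word* is a finite sequence of rows. It defines a periodic configuration $J$ and a matrix product $M(x,w)\in SL(2L,\mathbb C)$. We have shown that
$$x\in\Sigma(J)\iff M(x,w)\ \text{has an eigenvalue of modulus 1 for some }|w|=1 . \tag{5}$$
Let $\chi_1\ge\dots\ge\chi_{2L}$ be the logarithms of the moduli of the eigenvalues of $M$, and put $S_k=\chi_1+\dots+\chi_k$. Thus $S_0=S_{2L}=0$. At $w=\pm1$ all blocks are complex orthogonal, so
$$\chi_L\ge0\ge\chi_{L+1}\qquad(w=\pm1). \tag{6}$$

## 3 Distribution of Zeros

A first picture comes from layered samples. Take $L=1$, let all vertical couplings be $+1$, and let the horizontal coupling $J$ depend on the row. In the basis $(l,r)$ we have $V=(c+Y)/s$. The horizontal factor is $c-JsY$ at $w=1$, and $c+JsX$ at $w=i$.

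At $w=1$ all factors commute. A word of $n$ rows with mean horizontal coupling $m$ has eigenvalues $(u^m/x)^{\pm n}$. So $\Pi$ contains the curve
$$\ln|x|=m\ln|u|$$
for every rational $m\in[-1,1]$. At real temperature this is the familiar critical condition for layered models [14].

These curves are dense in $\mathcal O$. Indeed,
$$\cosh\ln|x|=\frac{1+|x|^2}{2|x|},\qquad \cosh\ln|u|=\frac{1+|x|^2}{|1-x^2|},$$
so the ratio $\ln|x|/\ln|u|$ lies in $(-1,1)$ when $2|x|>|1-x^2|>0$. The ratio is continuous there. It is not constant on any disc, because $\ln|x|-m\ln|u|$ is harmonic on $\mathbb C\setminus\{0,\pm1\}$ and singular at $0$. It therefore takes rational values on a dense set, and $\mathcal O\subset\Pi$.

At $w=i$ the two possible rows are $A=(c+Y)(c+sX)/s$ and $YAY$. Put $B=iYA$. Then $(AB^n)^2$ contains an even number of factors $Y$, so up to sign it is a word. We have
$$\mathrm{tr}\,A=2c^2/s,\qquad \mathrm{tr}\,B=i(x+1/x),\qquad \mathrm{tr}\,AB^{-1}=0,\qquad\det B=1.$$
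Writing $\mathrm{tr}\,B=2\cos t$, the Cayley–Hamilton recursion gives
$$\mathrm{tr}\,AB^n=\frac{2c^2}{s}\,\frac{\sin(n+1)t}{\sin t}. \tag{7}$$

On each segment $\pm i[x_c,1/x_c]$ the angle $t$ runs through $[0,\pi]$. The zeros of (7), for all $n$, are therefore dense in the segments. By the open mapping theorem, each zero is a limit of points where the trace lies in $(0,2)$. These points belong to $\Pi$ by (5). They are not on the imaginary axis, since there the trace is imaginary.

This proves the inclusions into $\Pi$ stated in (ii). It also disposes of an exceptional set. Let $\mathcal C$ be the union of the two axes and the unit circle, which is where $s^2$ is real or infinite. By the annulus bound, $\Pi\cap\mathcal C$ lies in the union of $\mathcal O$ and the two segments. Hence
$$\Pi\setminus\mathcal C\ \text{ is dense in }\ \Pi. \tag{8}$$

### 3.1 Products of rows

**Lemma 1.** *Let $L\ge3$, $w^2\ne1$ and $x\notin\mathcal C$. Then the words are Zariski dense in $SL(2L,\mathbb C)$, regarded as a real algebraic group.*

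*Proof.* The Zariski closure of a semigroup of invertible matrices is a group. Call it $\mathbf G$, let $\mathfrak g$ be its real Lie algebra, and put $\mathfrak h=\mathfrak g+i\mathfrak g$.

Let $Y_j$ act as $Y$ on the $j$-th horizontal pair and as zero elsewhere. Comparing two rows that differ in one horizontal bond shows that $\mathbf G$ contains $R_j=e^{4\beta Y_j}$. Its trace is $2L+4s^2$, which is not real. Its eigenvalues are $1$ and $u^{\pm2}$, so it has infinite order. It follows that $Y_j\in\mathfrak h$.

Label consecutive variables so that $(-1,0)$ and $(1,2)$ are horizontal pairs, with the twist placed on another pair. Write $a\wedge b=ab^T-ba^T$. Conjugating $e_1\wedge e_2$ by a row gives a nonzero multiple of
$$(ce_1-ie_0)\wedge(ce_2+ie_3).$$
Two commutators with $e_{-1}\wedge e_0$ extract $e_0\wedge(ce_2+ie_3)$. A commutator with $e_1\wedge e_2$ then gives $\pm c\,e_0\wedge e_1$, and $c\ne0$.

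So $\mathfrak h$ contains the generators of all $2L$ neighbouring pairs. The untwisted ones generate $\mathfrak{so}(2L,\mathbb C)$. The twisted one has a nonzero symmetric part, because $w\ne w^{-1}$. The traceless symmetric matrices form an irreducible $\mathfrak{so}(2L,\mathbb C)$-module, so $\mathfrak h=\mathfrak{sl}(2L,\mathbb C)$.

The space $\mathfrak g\cap i\mathfrak g$ is an ideal of $\mathfrak h$. If it equals $\mathfrak h$, we are done. Otherwise $\mathfrak g$ is a real form of $\mathfrak h$, and
$$\mathrm{tr\,Ad}\,g=\mathrm{tr}\,g\;\mathrm{tr}\,g^{-1}-1$$
is real for all $g\in\mathbf G$. Taking $g=R_1$ and $g=R_1R_2$ shows that $(2L+4s^2)^2$ and $(2L+8s^2)^2$ are real. Four times the first minus the second is $12L^2+32Ls^2$. So $s^2$ is real, a contradiction. ∎

We use two consequences, under the hypotheses of the lemma.

**(a)** Benoist's theorem [11] concerns a Zariski dense subsemigroup of a connected semisimple real algebraic group. It states that the smallest closed cone containing the Jordan projections of its loxodromic elements is convex and has nonempty interior. In $SL(2L,\mathbb C)$ the Jordan projection is $(\chi_1,\dots,\chi_{2L})$, and loxodromic means that the $\chi_j$ are distinct. Consequently, if $0<b-a<2L$, some word has distinct $\chi_j$ and $S_a\ne S_b$.

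**(b)** Take finitely many points $x_i\notin\mathcal C$ and complex polynomials $p_i$ that do not vanish identically on $SL(2L,\mathbb C)$. Then a single word $B$ satisfies $p_i(B(x_i,w))\ne0$ for all $i$. To see this, take the complex Zariski closure of the words in the product of one copy of $SL(2L,\mathbb C)$ for each $i$. Its identity component is irreducible and maps onto each factor, so $\prod_ip_i$ does not vanish identically on it. The words lying in that component are dense in it.

### 3.2 Interior points

Call $x$ a *winding point* if, for some $L\ge3$, some word $M$ and some $|w|=1$,
$$\chi_L<0\quad\text{or}\quad\chi_{L+1}>0. \tag{9}$$
This condition is open in $x$. By (6), an eigenvalue must meet the unit circle as $w$ is turned to $1$. So a winding point is an interior point of the Bloch spectrum of $M$. The next result therefore shows that $\Pi$ is the closure of its interior.

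**Proposition 2.** *Winding points are dense in $\Pi$.*

*Proof.* By (8), it suffices to consider a disc $U$ that meets $\Pi$ and avoids $\mathcal C$. Suppose $U$ contains no winding point. We call an eigenvalue of modulus 1 *neutral*.

*Step 1: detecting neutral eigenvalues.* For any word $M$ with $L\ge3$, any fixed $w$ and any $x_0\in U$, the following are equivalent:

1. $M(x_0,w)$ has a neutral eigenvalue;
2. $S_L(M)$ is not harmonic in any neighbourhood of $x_0$;
3. $\chi_L=\chi_{L+1}=0$ at $x_0$.

Indeed, $\chi_L\ge0\ge\chi_{L+1}$ on $U$, so Jensen's formula gives
$$S_L(M)=\int_0^{2\pi}\ln|\det(e^{it}-M(x,w))|\,\frac{dt}{2\pi}.$$
None of these determinants vanishes identically in $x$, since its zeros are zeros of a Kac–Ward polynomial. The Laplacian of $S_L$ is thus a positive multiple of the average of their zero-counting measures. By Hurwitz's theorem, a zero at $x_0$ for one $t$ gives zeros near $x_0$ for an interval of $t$. So 1 implies 2.

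If $\chi_L>\chi_{L+1}$, the product of the $L$ largest eigenvalues is locally holomorphic and nonzero. So 2 implies 3. That 3 implies 1 is immediate.

*Step 2: a word with some, but not all, eigenvalues neutral.* Choose a configuration of period $L\times L$, with $L\ge3$, whose Bloch spectrum meets $U$. Let $A$ be its word. Let $\mathcal F$ be the set of $x\in U$ at which all eigenvalues of $A(x,w)$ are neutral for all $|w|=1$. We claim that $\mathcal F$ is finite.

Expand $\mathrm{tr}\,A^2$ as a sum over paths. Each of the $4L$ half-rows moves a path by at most one position, and a circuit of the cylinder has $2L$ positions. Hence
$$\mathrm{tr}\,A^2=\sum_{|k|\le2}f_k(x)\,w^k$$
with rational $f_k$. The extreme terms come from paths that move in the same direction at every step, and there are $L$ such paths for each direction. Each acquires a factor $(\pm is)(\pm i/s)=\pm1$ per row and meets the same bonds on both circuits. So $f_{\pm2}=L$.

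For $x\in\mathcal F$ the trace has modulus at most $2L$. Averaging over $w=\pm1$, and then over $w=\pm i$, gives $|f_0\pm2L|\le2L$. This forces $f_0(x)=0$. But (3) and (4) show that $x^{2L}f_0(x)\to L$ as $x\to0$. So $f_0$ has finitely many zeros, and the claim follows.

Now take a zero in $U$ of the Kac–Ward polynomial of $A$, with horizontal multiplier $w_0$ and vertical multiplier $z$. The zeros depend continuously on the multipliers. First perturb $w_0$ so that it is not a root of unity. Then perturb $z$ so that it is not an eigenvalue of $A(x,w_0)$ for any $x\in\mathcal F$. We obtain $x_0\in U\setminus\mathcal F$ at which $A(x_0,w_0)$ has a neutral eigenvalue.

Since $x_0\notin\mathcal F$, there is an arc of twists on which $A(x_0,\cdot)$ has a non-neutral eigenvalue. This arc contains $\zeta w_0$ for some root of unity $\zeta$, of order $q$ say. Regard the configuration as having horizontal period $qL$ and twist $w=w_0^q$. Its matrix is the direct sum of the $A(x_0,\zeta^jw_0)$, so it has both neutral and non-neutral eigenvalues. From now on we fix this period, again called $L$, and this twist. Note that $w^2\neq1$.

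*Step 3: a minimal word.* Among all pairs $(A,x_0)$, with $A$ a word and $x_0\in U$, choose one with the smallest positive number of neutral eigenvalues. Let their indices be $a+1,\dots,b$. Steps 1 and 2 give
$$a<L<b,\qquad b-a<2L .$$
By (a), there is a word $C$ whose exponents at $x_0$ are distinct and satisfy $S_a(C)\ne S_b(C)$. They remain distinct on a disc $U_0\subset U$ around $x_0$. We study the words
$$M_n=A^nB\,C^nB',$$
where $B$ and $B'$ are still to be chosen.

Suppose $\chi_k>\chi_{k+1}$ for both $A$ and $C$. The exterior powers $\Lambda^kA$ and $\Lambda^kC$ then have simple dominant eigenvalues $\mu_A,\mu_C$, with holomorphic rank-one projectors $\pi_A,\pi_C$. Locally uniformly in $x$,
$$(\mu_A\mu_C)^{-n}\,\Lambda^kM_n\ \longrightarrow\ \pi_A\,(\Lambda^kB)\,\pi_C\,(\Lambda^kB').$$
The limit has rank at most one. Call its trace $t_k(x)$. Where $t_k\ne0$ we have, locally uniformly,
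$$\chi_k(M_n)>\chi_{k+1}(M_n)\ \text{ for large }n,\qquad \tfrac1nS_k(M_n)\to S_k(A)+S_k(C). \tag{10}$$
At a given $x$, the trace $t_k$ is a matrix element of $\Lambda^kB$ times a matrix element of $\Lambda^kB'$. Since $\Lambda^k$ is irreducible, neither factor vanishes identically on $SL(2L,\mathbb C)$.

Let $K\subset U_0$ be the set where $A$ has a neutral eigenvalue. It consists of zeros of a one-parameter algebraic family of nonzero polynomials, so it is semialgebraic of dimension at most one. Thus $U_0\setminus K$ is dense and has finitely many components.

By (b), we can choose $B,B'$ such that

- $t_k(x_0)\neq0$ for $k\in\{a,b\}\setminus\{0,2L\}$, and
- $t_L\ne0$ at one point of each component of $U_0\setminus K$.

By analyticity, $t_L\ne0$ on a dense subset of $U_0$.

*Step 4: the contradiction.* At $x_0$ we have $S_b(A)=S_a(A)$ and $S_b(C)\ne S_a(C)$. By (10), there is a disc $U_1$ around $x_0$, with closure in $U_0$, on which
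$$S_b(M_n)\ne S_a(M_n) \tag{11}$$
for all large $n$. On this disc $M_n$ also has a gap $\chi_k>\chi_{k+1}$ at each $k\in\{a,b\}\setminus\{0,2L\}$.

Suppose $M_n$ had neutral eigenvalues at a point of $U_1$. By Step 1 their indices would include $L$ and $L+1$. The gaps would confine them to $a+1,\dots,b$, and by minimality they would fill this range. That contradicts (11).

Hence $S_L(M_n)/n$ is harmonic on $U_1$ for large $n$. These functions are uniformly bounded. By (10) they converge on a dense set to the continuous function $S_L(A)+S_L(C)$, which is therefore harmonic. Since $S_L(C)$ is harmonic on $U_0$, so is $S_L(A)$ on $U_1$. But $A$ has a neutral eigenvalue at $x_0$, which contradicts Step 1. ∎

### 3.3 From Bloch spectra to spin glass zeros

We now complete the proof of (i). Let $U$ be open and meet $\Pi$. Winding points form an open set, so by Proposition 2 there is one, $x\in U\setminus\mathcal C$. Let $M$ and $w$ satisfy (9) there.

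**Choice of tori.** We need a configuration $J$ with period lattice $\Gamma_0$, a disc $U'\subset U\cap\Sigma(J)$, and a two-dimensional sequence $\Gamma_n\subset\Gamma_0$ in the chosen family. For square tori, or for all tori, take the configuration of $M$ and its square covers.

For helical lattices we modify the word. Let $\Xi$ be the shift by one column. By (9) there is $0<k<2L$ with $\chi_k(M)>\chi_{k+1}(M)$ and $S_k(M)>S_L(M)$. By (6), $w^2\neq1$. Using (b), choose $B$ with $\mathrm{tr}\,[\pi_M\Lambda^k(B\Xi)]\ne0$. Then
$$\tfrac1nS_k(\Xi M^nB)\to S_k(M),\qquad \limsup\tfrac1nS_L(\Xi M^nB)\le S_L(M),$$
the second by the spectral radius formula. So $\Xi M^nB$ satisfies (9) for some large $n$. It is orthogonal at $w=1$, so the crossing argument after (9) applies to it.

This matrix is the monodromy of a configuration with periods $(L,0)$ and $(1,L')$, where $L'$ is its number of rows. Its Bloch spectrum contains a disc around $x$. The map $(v_1,v_2)\mapsto v_2-L'v_1$ identifies its torus with a helical lattice of $N_0=LL'$ sites. The helical lattices with $N=n^2N_0^2$ and $h=nN_0-L'$ cover it. They have $\ell\ge\min(h,N/h)$, so they form a two-dimensional sequence.

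**Counting zeros.** We adapt a standard argument from potential theory (compare [15]). Let $N_0$ be the index of $\Gamma_0$. On $\mathbb Z^2/\Gamma_n$, the polynomial $G_\theta^2$ is the product of the $P(x;\vartheta)$ over the characters $\vartheta$ of $\Gamma_0$ that extend $\theta$. These characters equidistribute, because each nonzero vector of $\Gamma_0$ eventually lies outside $\Gamma_n$. Also $\ln|P(\cdot\,;\vartheta)|$ depends continuously on $\vartheta$ in $L^1_{\rm loc}$. So for all four real $\theta$,
$$\frac1N\ln|G_\theta|\ \to\ F=\frac1{2N_0}\int\ln|P(\cdot\,;\vartheta)|\,d\vartheta\qquad\text{in }L^1_{\rm loc}.$$
By continuity of the zeros, the Laplacian of $F$ has support $\Sigma(J)$. Thus $F$ is harmonic on no disc in $U'$.

Reversing couplings along non-contractible dual loops gives four ±J samples, with polynomials $G^\theta=\sum_\eta\theta(\eta)g_\eta$. By (2),
$$\sum_\theta|G^\theta|^2=4\sum_\eta|g_\eta|^2=\sum_\theta|G_\theta|^2 .$$
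Hence $\max_\theta N^{-1}\ln|G^\theta|\to F$ in $L^1_{\rm loc}$.

Suppose the four samples had only $o(N)$ zeros in $U'$ along a subsequence. The functions $N^{-1}\ln|G^\theta|$ are subharmonic, locally uniformly bounded above, and zero at the origin. A further subsequence therefore converges in $L^1_{\rm loc}$ [16, Theorem 4.1.9], and the four limits are harmonic on $U'$. A maximum of four harmonic functions is harmonic on some smaller disc, which is impossible for $F$. This proves (i).

**The paramagnetic phase.** Let $\Omega$ be the component of $\mathbb C\setminus\Pi$ containing $0$. Since $\Pi\subset\mathcal Z$, part (iii) follows if $\Omega\cap\mathcal Z=\emptyset$. We use the principle behind Barvinok's interpolation method [17].

Given $x_0\in\Omega$, choose a polygonal Jordan domain containing $0$ and $x_0$, with closure in $\Omega$. Let $\rho$ be its Riemann map onto the unit disc, with $\rho(0)=0$.

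A sample on a torus is a periodic configuration, so all $2N$ zeros of each $G_\theta$ lie in $\Pi$. The logarithmic derivative of $G_\theta$ is then $O(N)$ on the domain, and so is $\ln(G_\theta/G_1)$. By (2), this logarithm vanishes to order at least $\ell$ at the origin. Schwarz's lemma gives
$$|\ln(G_\theta/G_1)|\le \mathrm{const}\cdot N\,|\rho(x)|^{\ell},$$
with a constant independent of the sample.

Along a two-dimensional sequence the right side tends to zero, uniformly near $x_0$. Then $G/G_1\to1$ by (2), so $x_0\notin\mathcal Z$. This proves (iii). The domain $\Omega$ contains the disc $|x|<x_c$, so the symmetry $x\to1/x$ completes (ii).

### 3.4 The spikes

The region in (iv) is star-shaped about $0$. It is therefore enough to prove that every $x=x_c(1+\varepsilon)e^{i\varphi}$ in a Bloch spectrum satisfies
$$\sin^4\!\varphi\,|\cos\varphi|\le \mathrm{const}\cdot\varepsilon . \tag{12}$$
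We may assume that $\varepsilon\ge0$ is small. All constants below are independent of $J$ and of its period.

Let $\psi=xDQ\psi$ with $\|\psi\|=1$, and let $\psi_-$ be its component in the eigenspace $1-\sqrt2$ of $Q$. Taking norms gives
$$1=(1+\varepsilon)^2\big(1-(1-x_c^4)\|\psi_-\|^2\big),$$
so $\|\psi_-\|=O(\sqrt\varepsilon)$. Write $\approx$ for equality up to $O(\sqrt\varepsilon)$ in norm.

The other eigenspace of $Q$ consists of the vectors with components $\alpha+i^d\gamma$. Hence $\psi_d\approx\alpha+i^d\gamma$ for two scalar functions $\alpha,\gamma$, and $\psi\approx e^{i\varphi}D\psi$. The pair $\xi=(\alpha,\gamma)^T$ has norm close to $1/2$ and satisfies
$$T_1\xi\approx e^{i\varphi X}\xi,\qquad T_2\xi\approx e^{-i\varphi Y}\xi. \tag{13}$$

The operator $\Phi=T_1T_2T_1^{-1}T_2^{-1}$ multiplies by the sign of a plaquette. It is Hermitian, and $\Phi^2=1$. By (13), $\Phi\xi\approx R\xi$, where $R\in SU(2)$ is a group commutator of the two matrices in (13). Its trace is $2-4\sin^4\varphi$. Since $R^2\xi\approx\xi$ and $\|(R^2-1)\xi\|^2=(4-(\mathrm{tr}R)^2)\|\xi\|^2$, we obtain
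$$\sin^4\!\varphi\,(1-\sin^4\!\varphi)=O(\varepsilon).$$
This proves (12) unless $|\cos\varphi|$ is small.

In the remaining case put $\delta=\sqrt\varepsilon+|\cos\varphi|$, and let $\approx$ now allow an error $O(\delta)$. Then $T_1\xi\approx\pm iX\xi$ and $T_2\xi\approx\mp iY\xi$. These two matrices anticommute and square to $-1$.

Put $K_j=(T_j+T_j^{-1})/2$. Any function $f$ obtained from some $\psi_d$ by at most two shifts is within $O(\delta)$ of a bounded linear combination of $\alpha$ and $\gamma$. It therefore satisfies
$$K_jf\approx0,\qquad(1+\Phi)f\approx0. \tag{14}$$
We also have $\psi_2\approx\pm T_2\psi_0$ and $\psi_3\approx\mp T_1\psi_1$.

Pairing $xQ\psi=D^{-1}\psi$ with $\psi$ and taking real parts gives
$$(\mathrm{Re}\,x)\langle\psi,Q\psi\rangle=\langle\psi_0,K_1\psi_0\rangle+\langle\psi_2,K_1\psi_2\rangle+\langle\psi_1,K_2\psi_1\rangle+\langle\psi_3,K_2\psi_3\rangle .$$
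By (14), replacing $\psi_2$ by $\pm T_2\psi_0$ changes the second term by only $O(\delta^2)$. The first two terms then add up to
$$\mathrm{Re}\,\langle T_2\psi_0,(1+\Phi)T_2T_1\psi_0\rangle=\tfrac12\,\mathrm{Re}\,\langle(1+\Phi)T_2\psi_0,\,(1+\Phi)T_2T_1\psi_0\rangle=O(\delta^2).$$
The last two terms are treated in the same way.

Since $\langle\psi,Q\psi\rangle$ is close to $1+\sqrt2$, we find $|\cos\varphi|=O(\varepsilon+\cos^2\varphi)$. For small $|\cos\varphi|$ this gives $|\cos\varphi|=O(\varepsilon)$. So (12) holds, and the theorem is proved. ∎

## 4 Polynomial Mappings

Write $Z=\sum_{j\le n}a_ju^j$ with $a_n\ne0$. Following Brenti [18], Damgaard and Lacki replace $u^j$ by the $j$-th falling factorial and re-expand in rising factorials. The new coefficients $t_k$ define $\tau(y)=\sum t_ky^k$ and $\bar\tau(y)=\sum k!\,t_ky^k$. They report that $\tau$ had only real zeros in all their samples. This fails on large lattices.

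**Proposition 3.** *There are ±J samples on square tori for which both $\tau$ and $\bar\tau$ have non-real zeros.*

*Proof.* All energies of a sample have the same parity, so $a_{n-1}=0$. The change of basis is given by the signed Lah numbers $(-1)^{j-k}\binom{j-1}{k-1}j!/k!$. Hence
$$t_n=a_n,\qquad t_{n-1}=-n(n-1)a_n,\qquad t_{n-2}\ge a_{n-2}.$$
If $a_{n-2}/a_n>n^4$, then $t_{n-1}^2<2t_nt_{n-2}$. The same inequality then holds for the coefficients of $\bar\tau$. For either polynomial, the sum of the squares of the zeros is then negative.

Take $m\ge2$ and a torus of side $20m$. Mark the dual sites
$$p_1=(0,0),\quad p_2=(2m-1,0),\quad p_3=(m,m),\quad p_4=(3m-1,m).$$
Let $J'$ be negative exactly on the bonds crossing the straight segments $p_1p_2$ and $p_3p_4$. The unsatisfied bonds of any spin configuration form a dual subgraph whose odd vertices are these four sites. It contains edge-disjoint paths pairing them.

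The three pairings need at least $4m-2$, $4m$ and $6m-2$ bonds. So the ground state is unique up to a global flip. Any two monotone paths from $p_1$ to $p_3$ and from $p_2$ to $p_4$ are disjoint, and they differ from the two segments by a contractible cycle. They therefore give a state of energy $4m$.

The sample $J=-J'$ has the reversed energy spectrum. It satisfies $a_{n-2}/a_n\ge\binom{2m}{m}^2$ and $n\le800m^2$. For large $m$ this ratio exceeds $n^4$. ∎

## 5 Conclusion

The superposed zeros of the square-lattice ±J spin glass do not settle on a set of fractional dimension. They fill the complex ordered phases of the pure model and extend beyond them. Their limiting set has Hausdorff dimension two near every point of its border with the paramagnetic phase. That border is determined by the periodic bond configurations, and it has spikes at $u=e^{\pm i\pi/4}$.

Several questions remain open. We have not computed the dimension of $\partial\Omega$ itself, which could still exceed one. We have not proved that $\mathcal Z=\Pi$, since part (iii) does not cover possible holes in $\Pi$. The theorem also concerns the union over all samples, as in [1], and does not give the density of zeros of a typical sample. Finally, the proofs use the free-fermion structure of the square lattice and do not extend to three dimensions.
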